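# Tutte's homotopy theorem in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tutte's path theorem and homotopy theorem say that certain complexes built from small minors of a connected matroid are, respectively, connected and simply connected. Baker, Jin and Lorscheid asked whether finitely many types of minors also suffice in each higher dimension. We prove that they do, and we determine the optimal rank bound in every dimension.

## 1. Introduction

Matroid theory has two classical homotopy theorems. Maurer's theorem [Ma] concerns bases. Ding and Kim [DK] derive it from the base polytope. They observe that its homological form extends to all dimensions, because the faces of a given dimension have finitely many types.

Tutte's theorem [Tu] concerns hyperplanes. It gave the excluded minors for regular and ternary matroids, and it yields the relations among cross-ratios in the foundation of a matroid; see [BJL]. We extend it to all dimensions.

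### Setting

Let $M$ be a connected matroid of positive rank on a finite set $E$, with lattice of flats $\Lambda$. Let $\Gamma$ be a modular cut with $\emptyset\ne\Gamma\ne\Lambda$. Equivalently, $\Gamma$ consists of the flats spanning $t$ in an extension of $M$ by an element $t$ that is neither a loop nor a coloop. A flat $F$ is *indecomposable* if $M/F$ is connected.

An *upper sublattice* $\sigma\subseteq\Lambda$ consists of a bottom flat $F_\sigma$, some flats covering $F_\sigma$ whose join is $E$ (the *atoms*), and all their joins. It is the lattice of flats of a simple minor $M_\sigma$. Write $r(\sigma)$ and $\nu(\sigma)$ for the rank and nullity of $M_\sigma$, so that $\sigma$ has $r(\sigma)+\nu(\sigma)$ atoms. Order the following families by inclusion:

- $\mathcal A$: all $\sigma$ such that $F_\sigma$ is indecomposable and not in $\Gamma$;
- $\mathcal C\subseteq\mathcal A$: those for which $M_\sigma$ is connected;
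- $\mathcal P\subseteq\mathcal C$: the full intervals $[F,E]$ in $\mathcal A$.

Thus $\mathcal P$ is Tutte's poset of indecomposable flats off $\Gamma$, ranked by corank. We identify posets with their order complexes.

### Previous results

Join two hyperplanes off $\Gamma$ when they meet in an indecomposable flat of corank 2. Tutte [Tu] proved that this graph is connected. He also proved that its cycles are generated by four kinds of elementary cycles, each lying in an upper sublattice of rank at most 4.

Baker, Jin and Lorscheid [BJL] refine Tutte's list. They express the two theorems through complexes $\Sigma^1,\Sigma^2$ with $\widetilde H_0(\Sigma^1)=H_1(\Sigma^2)=0$. They ask for a *higher homotopy theorem*: a complex $\Sigma^3$ with $H_2(\Sigma^3)=0$, and so on, involving only finitely many types of simplices, independent of $M$ and $\Gamma$. They give preliminary computations for $\Sigma^3$ (see also [Ko]) and leave that case open.

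### New results

Put
$$\rho(0)=1,\qquad \rho(1)=2,\qquad \rho(2)=4,\qquad \rho(k)=2k-1\quad(k\ge3).$$

**Theorem A.** For all $M$, $\Gamma$ and $k\ge1$, the following posets are $(k-1)$-connected:

1. $\{\sigma\in\mathcal P: r(\sigma)\le\rho(k)\}$;
2. $\{\sigma\in\mathcal C: r(\sigma)\le\rho(k),\ \nu(\sigma)\le 2k\}$;
3. $\{\sigma\in\mathcal A: r(\sigma)\le\rho(k),\ \nu(\sigma)\le k\}$.

Parts 2 and 3 use only minors with at most $4k$ and $3k$ elements, respectively. Their $k$-skeleta therefore answer the finiteness question in every dimension, for homotopy as well as homology. In the first open case, $k=3$, part 3 needs only minors of rank at most 5 with at most 8 elements.

**Theorem B.** For every $k\ge1$, each part of Theorem A becomes false if $\rho(k)$ is replaced by $\rho(k)-1$, even for graphic $M$.

One may also prescribe types in advance. Any finite list of types from $\mathcal A$ can be completed to a sufficient finite list.

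**Theorem C.** Let $\beta\ge\rho(k)$, and let $\mathcal D\subseteq\mathcal A$ be any family whose members have at most $\beta$ atoms. Then
$$\mathcal D\cup\{\sigma\in\mathcal C: r(\sigma)\le\beta,\ \nu(\sigma)\le3\beta(k+1)\}$$
is $(k-1)$-connected.

We do not claim that these lists are irredundant or that the nullity bounds are optimal. The proofs do not use Tutte's two theorems.

### Method

We study the space of pairs $(I,K)$, where $I$ is independent and $K$ is a component of $M/I$ attached to prescribed single-element extensions and coextensions. Allowing both kinds of attachment makes a deletion–contraction induction possible. The resulting estimate, Theorem 5.1, gives connectivity about half the rank. It resembles the Aharoni–Berger bound for the intersection of two matroids [AB].

## 2. Topological preliminaries

For a CW pair $(Y,B)$, write $\eta(Y,B)\ge n$ if the pair is $(n-1)$-connected. Equivalently, up to homotopy relative to $B$, the space $Y$ is obtained by attaching cells of dimension at least $n$ [Ha, §4.1]. Thus $\eta$ takes values in $\{0,1,\dots,\infty\}$.

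Pushouts do not decrease $\eta$, and $\eta$ is superadditive on products of pairs. For $A\subseteq B\subseteq Y$,
$$\eta(Y,A)\ge\min\{\eta(Y,B),\eta(B,A)\},\qquad
\eta(Y,B)\ge\min\{\eta(Y,A),\eta(B,A)+1\}.\tag{1}$$

A *diagram* $D$ on a matroid assigns a CW complex $D(I)$ to each independent set $I$, with compatible maps $D(I')\to D(I)$ for $I\subseteq I'$. In our diagrams these maps take open cells homeomorphically onto open cells. Define
$$\|D\|=\Big(\coprod_I D(I)\times[0,1]^I\Big)\Big/\sim,$$
where a zero coordinate is dropped by applying the structure map. Let $\partial D$ be the subspace where some coordinate equals 1, and put $\eta(D)=\eta(\|D\|,\partial D)$.

The space $\|D\|$ deformation retracts onto $D(\emptyset)$. Its cells outside $\partial D$ are the pairs $(I,x)$ with $x$ a cell of $D(I)$. We call them the *cells of $D$*. We use three facts.

- A map of diagrams that is a homotopy equivalence at every $I$ preserves $\eta$, by the gluing lemma.
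- Suppose $D(I)$ is a point for $I$ in a simplicial complex $\Delta$, and is empty otherwise. Then the pair is the *cone pair* $(\operatorname{cone}\Delta,\Delta)$. In particular, the constant one-point diagram on a rank-$r$ matroid has $\eta\ge r$, since independence complexes are shellable [Bj].
- For a subdiagram $D'\subseteq D$, (1) gives
$$\eta(\|D\|,\partial D\cup\|D'\|)\ge\min\{\eta(D),\eta(D')+1\}.\tag{2}$$

We bound $\eta(D)$ by dividing its cells into a sequence of *strata*. Every face of a cell must lie in the same stratum, in an earlier one, or in $\partial D$. Each stratum is attached by a pushout along a pair, whose $\eta$ we call the *contribution* of the stratum. By (1), $\eta(D)$ is at least the smallest contribution.

For example, suppose a stratum consists of cells $(W\sqcup I_1\sqcup\dots\sqcup I_l;x_1,\dots,x_l)$. Suppose $W$ is fixed and the $(I_j,x_j)$ range independently over the cells of diagrams $D_j$, compatibly with faces. The attaching pair is then the product of $([0,1]^W,\partial[0,1]^W)$ and the pairs $(\|D_j\|,\partial D_j)$. Its contribution is at least $|W|+\sum_j\eta(D_j)$. A pair with a factor $([0,1],\{1\})$ contributes $\infty$.

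## 3. Marks

In Sections 3–6, $M$ is an arbitrary matroid of rank $r$ on $E$.

For a basis $B$, the *fundamental graph* $G_B$ has vertex set $E$. It joins $b\in B$ to $e\notin B$ when $B-b+e$ is a basis. Its components are the components of $M$ [Ox2, §4.3]. If $I\subseteq B$ and $J\cap B=\emptyset$, then $G_B-I-J$ is a fundamental graph of $M/I\backslash J$.

There are three kinds of *marks* on $M$.

- An *extension mark* $t$ is a matroid $M^t$ with $M^t\backslash t=M$, in which $t$ is not a coloop.
- A *coextension mark* $t$ is a matroid $M^t$ with $M^t/t=M$, in which $t$ is not a loop.
- A *point mark* is an element of $E$.

A mark of the first two kinds adds a vertex $t$ to $G_B$. Its neighbours lie in $B$ for an extension and in $E-B$ for a coextension. It *touches* a component $K$ if it has a neighbour in $K$. This means that $t$ and $K$ lie in one component of $M^t$, so it does not depend on $B$. A point mark touches the component containing it. Different marks need not be compatible, and may be isomorphic.

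Marks restrict to $M/I\backslash J$ for $I$ independent and $J$ coindependent. They also restrict to a union $A$ of components: use $M^t/(E-A)$ for an extension and $M^t\backslash(E-A)$ for a coextension. In each case the new fundamental graph is the induced subgraph. We keep the same names for restricted marks.

For a set $T$ of marks, define a diagram of finite sets by
$$X(M;T)(I)=\{\text{components of }M/I\text{ touched by every mark of }T\}.$$
Its maps send a component to the component containing it. Write $\eta(M;T)=\eta(X(M;T))$. Sorting cells by the component $A$ of $M$ containing them gives
$$\eta(M;T)\ge\min_A\big(\eta(M|A;T)+r-r(A)\big),\tag{3}$$
where $A$ ranges over the components containing all point marks.

Below, $U$ is a set of $u$ extension or point marks, and $S$ is a set of $s$ coextension marks. If $u\ge2$, a component touched by all of $U$ is not a loop. In that case, replacing a point mark by an extension mark parallel to it does not change $X(M;U,S)$.

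## 4. Three reductions

### Splitting off components

Let $g$ be a non-coloop of $M$, and put $M'=M\backslash g$. Let $S_*$ be a set of coextension marks on $M$. For $1\le j\le m$, choose

- a set $T_j$ of extension and coextension marks on $M'$;
- a set $V_j$ of coextension marks on $M'$ containing the restrictions of $S_*$.

Let $\mathcal T$ consist of the tuples $(I;L_1,\dots,L_m)$ such that

- $I$ is independent in $M'$, and the $L_j$ are distinct components of $M'/I$;
- $L_j$ is touched by every mark of $T_j$ and by no mark of $V_j$;
- the component of $g$ in $M/I$ is touched by every mark of $S_*$.

Put $(I;L)\le(I';L')$ if $I\subseteq I'$ and $L_j\supseteq L_j'$ for all $j$.

**Lemma 4.1.** The poset $\mathcal T$ can be divided into a sequence of strata compatible with its order. Each stratum is the product of the cell posets of
$$X(A_1;T_1\cup W_1),\ \dots,\ X(A_m;T_m\cup W_m),\ X(M_*;g,S_*),$$
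with $I=\bigsqcup_j(W_j\sqcup I_j)\sqcup I_*$. The $A_j$ are connected minors of $M'$. Each $W_j$ is a fixed set of elements, acting as coextension marks on $A_j$. The minor $M_*$ of $M$ has $g$ as a non-coloop point mark. Moreover,
$$r=\sum_j\big(|W_j|+r(A_j)\big)+r(M_*).\tag{4}$$

If all $W_j$ are empty, the $A_j$ are distinct components of $M'$. If $M'$ is connected, and either $m\ge2$ or a mark of $V_1$ touches $M'$, then $W_1\ne\emptyset$.

*Proof.* We induct on $m$. For $m=0$, take $M_*=M$.

Let $x=(I;L)\in\mathcal T$. Take a fundamental graph of $M'$ for a basis containing $I$, and adjoin the vertices $V_1$. Put $Z=L_2\cup\dots\cup L_m\cup V_1$. Call $W\subseteq I$ a *separator* if it meets every path from $L_1$ to $Z$. Equivalently, the component $A(W)$ of $M'/W$ containing $L_1$ contains no other $L_j$ and is touched by no mark of $V_1$. A minimal separator $W$ equals the neighbourhood of $A(W)$.

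The neighbourhood $R$ of $L_1$ is a separator. It consists of those $w\in I$ for which $L_1$ is not a component of $M'/(I-w)$. Hence these notions do not depend on the basis.

The set $R$ contains a unique minimal separator $W(x)$. Indeed, consider the vertices of $R$ reachable from $Z$ without meeting another vertex of $R$. They form a separator, and every separator inside $R$ contains them.

Give $x$ the *label* $(W;A_1,K_2,\dots,K_m)$. Here $W=W(x)$, $A_1=A(W)$, and $K_j$ is the component of $M'/W$ containing $L_j$.

*Ordering the labels.* Let $x\le y$, and use a basis suitable for $y$. Put $W=W(x)$ and $W'=W(y)$. Both are minimal separators for $y$, and $W'\subseteq A(W)\cup W$.

For $w\in W$, minimality gives a path from $Z$ to $w$ that meets $A(W)\cup W$ only at $w$. If $w\in A(W')$, this path avoids $W'$, which is impossible. Thus $A(W')$ avoids $W$, and so $A(W')\subseteq A(W)$. In case of equality, $W'=W$ and the labels agree. We may therefore order labels by decreasing $|A_1|$.

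*The tuples with a given label.* Whether $W$ is a minimal separator depends only on the components in the label. So the tuples with a given label are those with $I\supseteq W$, $L_1\subseteq A_1$, $L_j\subseteq K_j$ for $j\ge2$, and every $w\in W$ adjacent to $L_1$. The last condition says that the coextension mark $M'/(W-w)$ on $M'/W$ touches $L_1$.

Put $M''=M/(W\cup A_1)$, in which $g$ is still not a coloop. The marks of $S_*$ have no neighbours in $A_1$. Hence contracting $W\cup A_1$ restricts them to $M''$ and simply deletes those vertices from their fundamental graphs. A path from $g$ to such a mark that avoids $W$ cannot enter $A_1$, because it could leave only through $g$.

The tuples with this label therefore form a product. One factor is the cell poset of $X(A_1;T_1\cup W)$. The other is the part of the analogous poset for $M''$ and $L_2,\dots,L_m$ defined by $L_j\subseteq K_j$.

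Apply induction to the poset for $M''$. Each of its strata has a least element, so the conditions $L_j\subseteq K_j$ hold on all of that stratum or on none of it. This gives the decomposition and (4), with $W_1=W$. The assertion about empty $W_j$ follows from the construction. Under the final hypothesis of the lemma, $\emptyset$ is not a separator. ∎

### Deleting an element

**Lemma 4.2.** Let $u\ge1$, and let $g$ be neither a loop, a coloop nor a point mark. Then $\eta(M;U,S)$ is at least the minimum of $1+\eta(M/g;U,S)$, of $\eta(M\backslash g;U,S)$, and of numbers
$$d+\sum_{j=1}^m\Big(|W_j|+\eta(A_j;U_j+g,\,S_j\cup W_j)\Big)+\eta(M_*;g,S_*).\tag{5}$$
Here $A_j,W_j,M_*$ are as in Lemma 4.1, and $g$ is an extension mark on each $A_j$. The data satisfy $d\ge0$, $m\ge1$, and
$$\emptyset\ne U_j\subseteq U,\qquad \sum_j|U_j|\le u+d,\qquad S=S_1\sqcup\dots\sqcup S_m\sqcup S_*,\qquad (m,S_*)\ne(1,\emptyset).$$

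Let $p$ be the number of nonempty sets among $S_1\cup W_1,\dots,S_m\cup W_m,S_*$. Suppose $M\backslash g$ is connected and, if $s>0$, is touched by some mark of $S$. Then we may require
$$d+p\ge1+\min(s,1).\tag{6}$$

*Proof.* Write $X=X(M;U,S)$ and $M'=M\backslash g$. The cells with $g\in I$ form a last stratum, contributing at least $1+\eta(M/g;U,S)$. It remains to treat the restriction of $X$ to independent sets of $M'$.

For a nonempty set $\Omega$, let $\mathsf E(\Omega)$ be the $\Delta$-complex whose $n$-simplices are all words of length $n+1$ in $\Omega$. This is the usual Čech construction, and it is contractible (cf. [Ha, Example 1B.7]).

For $K\in X(I)$ and $t\in U$, let $\Omega_t(I,K)$ be the set of components of $M'/I$ contained in $K$ and touched by $t$. This set is nonempty. That is clear for a point mark. For an extension mark, use a basis avoiding $g$, so that $t$ is not adjacent to $g$. We may therefore replace $X(I)$ by
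$$\widetilde X(I)=\coprod_{K\in X(I)}\ \prod_{t\in U}\mathsf E(\Omega_t(I,K)).$$

A cell now consists of $I$ and one word for each $t\in U$. Consider the cells in which all letters are the same component, and this component is touched by all of $S$. They form a subdiagram equivalent to $X(M';U,S)$. In every other cell $g\in K$, so every letter is touched by the extension mark $g$.

Classify these other cells by three pieces of data.

1. The word lengths. Let their sum be $u+d$.
2. The partition of the positions according to equality of letters. Number the distinct letters $L_1,\dots,L_m$ by first occurrence.
3. The function $\phi:S\to\{1,\dots,m+1\}$ giving the first letter touched by a mark, with value $m+1$ if there is none.

Passing to a face lowers $d$, merges letters, or weakly decreases $\phi$. So we may order the classes lexicographically by $(d,m,\sum\phi)$.

Fix a class. Let $U_j$ be the set of marks whose words contain $L_j$. Put $S_j=\phi^{-1}(j)$ and $S_*=\phi^{-1}(m+1)$. The class is the product of a $d$-cell with the poset $\mathcal T$ for
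$$T_j=U_j\cup\{g\}\cup S_j,\qquad V_j=S_{j+1}\cup\dots\cup S_m\cup S_*.$$
Since $g\in T_j$, point marks in $T_j$ can be replaced by extension marks. Lemma 4.1 now gives (5).

Inequality (6) is automatic if $d\ge1$, or if $S$ occupies at least two parts. Suppose neither holds. If $m\ge2$, choose $j$ with $S_j=\emptyset$ and apply Lemma 4.1 with this index first. Then $W_j\ne\emptyset$, which gives (6). If $m=1$, then $V_1=S_*=S\ne\emptyset$. Hence $W_1\ne\emptyset$ and $p=2$. ∎

### Contracting a series pair

A *series pair* is a two-element cocircuit.

**Lemma 4.3.** Let $\{g,h\}$ be a series pair containing no point mark, and put $N=M/g$. Let $Q\subseteq U$ be the set of extension marks not spanned by $E-\{g,h\}$. Write $\eta=\eta(M;U,S)$ and $\ell=1+\eta(M/h;U,S)$.

1. If $Q=\emptyset$, then $\eta\ge\ell$.
2. In general, with $h$ as a point mark on $N$,
$$\eta\ge\min\{\ell,\ \eta(N;(U-Q)+h,S),\ 1+\eta(N;U+h,S)\}.$$
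3. Suppose $Q=\{t\}$, and either $u\ge2$ or $S=\emptyset$. Let $t'$ be the mark $M^t/h$, transported to $N$ by the isomorphism $M/h\cong M/g$ that sends $g$ to $h$ and fixes the other elements. Then
$$\eta\ge\min\{1+\eta(N;U+t',S),\ r-1\}.$$

*Proof.* Let $I\subseteq E-\{g,h\}$ be independent. Extend it to a basis avoiding $h$. This basis contains $g$, and $g$ is a leaf attached to $h$ in the fundamental graph. The marks adjacent to $g$ are exactly those in $Q$.

Thus the components of $M/I$, $M/(I+g)$ and $M/(I+h)$ are naturally identified. Write $X=X(M;U,S)$. Then
$$X_g(I)=X(I+g)\quad\text{and}\quad X_h(I)=X(I+h)$$
are subdiagrams of $X_0(I)=X(I)$.

For parts 1 and 2, first take the cells $(I,K)$ and $(I+g,K)$ with $K\in X_g(I)$. They contribute $\infty$. Next take the cells of $X_0$ outside $X_g$. Last take the cells whose independent set contains $h$, which contribute at least $\ell$.

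The middle stratum is empty if $Q=\emptyset$. In general, put $Y=X(N;(U-Q)+h,S)$. Then $X_0=X_g\cup Y$ and $X_g\cap Y=X(N;U+h,S)$. Now apply (2).

For part 3, first take the subdiagram equal to $X_g(I)\cap X_h(I)$ at $I$, $I+g$ and $I+h$, and equal to $X$ at $I+g+h$. Its cells with $h$ uncontracted contribute $\infty$. Those with $h$ contracted contribute at least $1+\eta(N;U+t',S)$.

Next add $(I,K)$ and $(I+g,K)$ for $K\in X_g(I)-X_h(I)$. Then do the same with $g$ and $h$ exchanged. Both strata contribute $\infty$.

The remaining cells have $K\in X_0(I)-(X_g(I)\cup X_h(I))$. Such a $K$ contains $g$ and $h$, and the restriction of $t$ to $K$ is parallel to both. So $\{g,h\}$ is both a circuit and a cocircuit of $M/I$, whence $K=\{g,h\}$. No other mark of $U$ touches this component. Hence no cells remain if $u\ge2$.

If $u=1$ and $S=\emptyset$, the remaining cells correspond to the sets $I$ spanning $h$ in $N$. Each contains a unique $C$ such that $C+h$ is a circuit of $N$. For fixed $C$, the set $I-C$ is an arbitrary independent set of $N\backslash h/C$. The contribution is at least $|C|+r(N\backslash h/C)=r-1$. ∎

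## 5. The main estimate

We use a lemma of Oxley ([Ox1, §2]; [Ox2, Lemma 4.3.10]).

> Let $M$ be connected with at least two elements, let $C$ be a circuit, and let $e\in C$. If $M\backslash f$ is disconnected for every $f\in C-e$, then $C-e$ contains a series pair.

Write $x_+=\max(x,0)$.

**Theorem 5.1.** Suppose that $u\ge2$, or that $U$ is a single point mark which is not a coloop. Then
$$2\eta(M;U,S)\ge r-c,\qquad\text{where }c=(u-1)+(s-1)_+.$$

*Proof.* We induct on $|E|$. If $|E|\le1$, then $r\le c$. By (3), we may assume that $M$ is connected and $|E|\ge2$. We may also assume that every mark touches $M$, since otherwise the diagram is empty. If $u\ge2$, replace all point marks by extension marks.

Suppose $U=\{a\}$ and no circuit avoids $a$. Then $E$ is a circuit, and $G_{E-a}$ is a star centred at $a$. The diagram is a point at every $I\subseteq E-a$ and is empty elsewhere. So $\eta=\infty$.

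In all other cases, choose a circuit $C$ containing no point mark.

*Case 1: $C$ contains a series pair.* Apply part 1, 3 or 2 of Lemma 4.3, according as $|Q|=0$, $|Q|=1$ or $|Q|\ge2$. By induction, twice each resulting term is at least one of
$$2+(r-1)-c,\qquad 2+(r-1)-(c+1),\qquad (r-1)-(c-|Q|+1),\qquad 2(r-1).$$
The third occurs only when $|Q|\ge2$. The fourth occurs only when $u\ge2$, so that $c\ge1$. Thus all are at least $r-c$.

*Case 2: $C$ contains no series pair.* By Oxley's lemma, there are distinct $g_1,g_2\in C$ with both $M\backslash g_i$ connected.

If $t\in S$ does not touch $M\backslash g_i$, then $\{t,g_i\}$ is a cocircuit of $M^t$. This cannot hold for both $i$, since $\{g_1,g_2\}$ would then be a series pair of $M$. So Lemma 4.2 applies, with (6), to some $g\in\{g_1,g_2\}$.

Its first two terms satisfy the required bound by induction. By induction and (4), twice (5) is at least
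$$r+2d+\sum_j|W_j|-\sum_j|U_j|-\Big(s+\sum_j|W_j|-p\Big)\ \ge\ r-u-s+d+p.$$
By (6), this is at least $r-c$. ∎

**Corollary 5.2.** If $M$ is connected and $t$ is a coextension mark, then $2\eta(M;t)\ge r$.

*Proof.* If $M$ is a single coloop, the diagram is empty. Otherwise $M$ has no coloops. Replace each $K\in X(M;t)(I)$ by $\mathsf E(K)$, and stratify by words in order of length. A word of length $d+1$ whose set of letters is $U$ contributes at least $d+\eta(M;U,t)$. Since $|U|\le d+1$, Theorem 5.1 shows that this is at least $r/2$. ∎

## 6. One extension mark

**Theorem 6.1.** Let $t$ be an extension mark on a matroid $M$ of rank $r\ge2$. Then $2\eta(M;t)\ge r$. If $M$ is connected and $r\ge5$, the inequality is strict.

*Proof of the weak inequality.* Induct on $|E|$. If $M$ is disconnected, use (3). A component of rank at most 1 contributes at least $r-1\ge r/2$, and induction handles the others.

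If $M$ is connected, apply Lemma 4.2 to any element $g$. The deletion term is handled by induction. Twice the contraction term is at least $r$, and is at least $r+1$ if $r\ge3$.

In (5) we have $2\le m\le d+1$. The last factor is the constant diagram on $M_*\backslash g$, which has $\eta\ge r(M_*)$. By Theorem 5.1, twice (5) is at least
$$r+(2d-m)+p+r(M_*)\ge r.\tag{7}$$

*Proof of strictness.* Fix $r\ge5$ and take a connected counterexample with $|E|$ minimal.

**Step 1: the structure of $M$.** For every $g$ we have $2\eta(M\backslash g;t)>r$. This follows from minimality if $M\backslash g$ is connected. Otherwise it follows from (3), since $M\backslash g$ has no loops.

Hence equality holds in (7) for some stratum. This forces $d=1$, $m=2$, $p=0$ and $r(M_*)=0$. So $M\backslash g$ has exactly two components, for every $g$.

If three elements were in series, deleting one would leave two coloops, forcing $|E|=3$. Therefore the series pairs $\{g_i,h_i\}$, $1\le i\le n$, are disjoint. Applying Oxley's lemma twice shows that every circuit contains at least two of them. In particular $n\ge2$.

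Put
$$N_i=M/\{g_1,\dots,g_i\},\qquad N=N_n,\qquad \Phi=E(N)-\{h_1,\dots,h_n\}.$$
The matroid $N$ is connected and has no series pair. Each of its circuits contains at least two of the $h_i$. If $\nu$ is its nullity, then $r-2n=|\Phi|-\nu$.

**Step 2: reduction to $N$.** Apply Lemma 4.3 to the first pair. If $Q=\emptyset$, we obtain strictness. Otherwise part 3 produces marks $t,t'$ on $N_1$. Put
$$Y_i=X(N_i;t,t',h_2,\dots,h_i)\quad(i\ge1),\qquad Z_i=X(N_i;h_2,\dots,h_i)\quad(i\ge2).$$
We claim that
$$2\eta(Y_i)>r-2i,\qquad 2\eta(Z_i)>r-2i+2.\tag{8}$$
The claim for $Y_1$ gives the desired contradiction.

For $i<n$, apply Lemma 4.3 to the pair $\{g_{i+1},h_{i+1}\}$. By Theorem 5.1, the term $\ell$ satisfies the relevant strict inequality. For $Z_i$ we have $Q=\emptyset$, so (8) follows.

For $Y_i$, the set $Q$ is either empty or $\{t,t'\}$, because $t$ and $t'$ agree after contracting $h_1$. In the second case the other terms are $\eta(Z_{i+1})$ and $1+\eta(Y_{i+1})$. By downward induction, it suffices to prove (8) for $i=n$:
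$$2\eta(Y_n)>|\Phi|-\nu,\qquad 2\eta(Z_n)>|\Phi|-\nu+2.\tag{9}$$

**Step 3: the case $\Phi=\emptyset$.** Since $N$ has no series pair, $\nu\ge2$. So (9) is trivial except for $Z_n$ when $\nu=2$. Then $N=U_{n-2,n}$ and $r=2n-2$, so $n\ge4$. Thus $N/h_1$ is connected. The pair associated with $Z_n$ is $([0,1],\{1\})$, and $\eta(Z_n)=\infty$.

**Step 4: the case $\Phi\ne\emptyset$.** Let $f\in\Phi$. Each series pair of $M$ lies in one component of $M\backslash f$, so $N\backslash f$ is disconnected. It has no coloops. Each of its components therefore contains a circuit, and hence some $h_i$ with $i\ge2$. In particular $\nu\ge3$.

Let $(I,K)$ be a cell of $Z_n$ with $f\notin I$. The set $K$ meets different components of $N\backslash f$. Thus $f\in K$ and $K\backslash f$ is disconnected. In a connected matroid, either deleting or contracting a given element preserves connectivity [Ox2, Theorem 4.3.1]. So $(I+f,K-f)$ is also a cell. It follows that $\eta(Z_n)=\infty$.

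Stratify $Y_n$ by $I_0=I\cap\{h_1\}$. For a nonempty stratum, let $K_0$ be the marked component of $N/I_0$. By the preceding paragraph, $\Phi$ is an independent subset of $K_0$, and $K_0/I_1$ is connected for every $I_1\subseteq\Phi$.

An extension mark on $K_0$ touches $K_0/I_1$ exactly when it is not spanned by $I_1$. So the permitted sets $I_1$ form a simplicial complex on $\Phi$ with at most two minimal nonfaces.

The cone pair of a complex on $\Phi$ with at most $j$ minimal nonfaces has $\eta\ge|\Phi|-j$. To see this, induct on $|\Phi|$ and choose an element. If it lies in no minimal nonface, the complex is a cone. Otherwise its deletion has at most $j-1$ minimal nonfaces and its link has at most $j$.

Therefore $2\eta(Y_n)\ge\eta(Y_n)\ge|\Phi|-2>|\Phi|-\nu$. This proves (9). ∎

## 7. Proofs of Theorems A and C

Return to the setting of Section 1. For a family $\mathcal X$ of upper sublattices and $\sigma\in\mathcal X$, put
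$$e_{\mathcal X}(\sigma)=\eta(\mathcal X_{\le\sigma},\mathcal X_{<\sigma}).$$
Adding elements in increasing order gives the following principle.

**(∗)** If an order ideal $\mathcal Y\subseteq\mathcal X$ contains every $\sigma$ with $e_{\mathcal X}(\sigma)\le k$, then the pair $(\mathcal X,\mathcal Y)$ is $k$-connected.

Fix $\sigma\in\mathcal X$ and put $N=M_\sigma$. By taking closures, regard the lattices $\Lambda(N/I)$ and $\Lambda(N\backslash J)$ as upper sublattices of $\sigma$. Define diagrams on $N$ and on its dual $N^*$ by
$$D(I)=\{\tau\in\mathcal X:\tau\subseteq\Lambda(N/I)\},\qquad
D^*(J)=\{\tau\in\mathcal X:\tau\subseteq\Lambda(N\backslash J)\}.$$

**Lemma 7.1.** The functions $r$ and $\nu$ are order-preserving. With $\tau$ ranging over $\mathcal X_{<\sigma}$,
$$e_{\mathcal X}(\sigma)\ge\min\Big\{\eta(D),\ \min_\tau\big(e_{\mathcal X}(\tau)+r(\sigma)-r(\tau)\big)\Big\},$$
$$e_{\mathcal X}(\sigma)\ge\min\Big\{\eta(D^*),\ \min_\tau\big(e_{\mathcal X}(\tau)+\nu(\sigma)-\nu(\tau)\big)\Big\}.$$

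*Proof.* Let $\tau\le\sigma$, and view its flats in $N$. We have $\tau\in D(I)$ exactly when $I\subseteq F_\tau$. These sets $I$ form the independence complex of a matroid of rank $r(\sigma)-r(\tau)$.

We have $\tau\in D^*(J)$ exactly when $F_\tau-J$ spans $F_\tau$ and, for each atom $A$ of $\tau$, the set $J$ does not contain $A-F_\tau$. These sets $J$ are the independent sets of a direct sum of $(N|F_\tau)^*$, one circuit for each atom, and a free matroid. Its rank is
$$|E(N)|-r_N(F_\tau)-\#\{\text{atoms of }\tau\}=\nu(\sigma)-\nu(\tau).$$
In particular $r$ and $\nu$ are order-preserving.

Let $D'\subseteq D$ be obtained by omitting $\sigma$, which occurs only at $I=\emptyset$. Then $\partial D'=\partial D$, and $(\|D\|,\|D'\|)$ deformation retracts onto $(\mathcal X_{\le\sigma},\mathcal X_{<\sigma})$. By (1), $e_{\mathcal X}(\sigma)\ge\min\{\eta(D),\eta(D')\}$.

Stratify $D'$ by the largest element $\tau$ of a chain. The attaching pair is the product of $(\mathcal X_{\le\tau},\mathcal X_{<\tau})$ with the cone pair of the independence complex found above. This proves the first inequality. The second is proved in the same way. ∎

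### Proof of Theorem A

Let $t$ be the extension mark on $N$ defined by $\Gamma\cap\sigma$. Let $N'$ be $N/I$ or $N\backslash J$. For a non-loop component $K$ of $N'$, let $\sigma_K$ be the interval of $\Lambda(N')$ above the complement of $K$. It belongs to $\mathcal C$ exactly when $t$ touches $K$.

Suppose $\tau\in\mathcal C$ and $\tau\subseteq\Lambda(N')$. Then $N'/F_\tau$ is loopless and has a connected spanning restriction, so it is connected. Hence $\tau$ lies below exactly one $\sigma_K$, and $t$ touches that $K$.

For $\mathcal X=\mathcal C$, the values of $D$ and $D^*$ are therefore disjoint unions of cones, indexed by the touched components. So
$$D\simeq X(N;t),\qquad D^*\simeq X(N^*;t^*),$$
where $t^*$ is the dual coextension mark. The first equivalence also holds for $\mathcal X=\mathcal P$.

Let $\kappa(r)=\min\{k:r\le\rho(k)\}$, so that $\kappa(1)=0$ and $\kappa(r+1)\le\kappa(r)+1$. Theorem 6.1 gives $\eta(D)\ge\kappa(r(\sigma))$. Corollary 5.2 gives $\eta(D^*)\ge\nu(\sigma)/2$. By Lemma 7.1 and induction on $\sigma$,
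$$e_{\mathcal P}(\sigma)\ge\kappa(r(\sigma)),\qquad
e_{\mathcal C}(\sigma)\ge\max\{\kappa(r(\sigma)),\ \nu(\sigma)/2\}.\tag{10}$$
Both $\mathcal P$ and $\mathcal C$ have greatest element $\Lambda$, so they are contractible. Parts 1 and 2 follow from (∗).

For $\mathcal X=\mathcal A$, each $D^*(J)$ has greatest element $\Lambda(N\backslash J)$. Thus $D^*$ is equivalent to the constant diagram on $N^*$. Lemma 7.1 and induction give
$$e_{\mathcal A}(\sigma)\ge\nu(\sigma).\tag{11}$$

The closure operator $\sigma\mapsto[F_\sigma,E]$ gives a homotopy equivalence from $\{\sigma\in\mathcal A:r(\sigma)\le\rho(k)\}$ to the poset in part 1. Now (11) and (∗) give part 3. ∎

### Proof of Theorem C

Put $\mathcal X=\mathcal D\cup\{\sigma\in\mathcal C:r(\sigma)\le\beta\}$. The same closure operator retracts $\mathcal X$ onto $\{\sigma\in\mathcal P:r(\sigma)\le\beta\}$, which is $(k-1)$-connected by (10). By (∗), it suffices to prove
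$$e_{\mathcal X}(\sigma)\ge\frac{\nu(\sigma)}{3\beta}-1.$$
This is trivial for $\sigma\in\mathcal D$. For other $\sigma$, Lemma 7.1 and induction reduce it to the same lower bound for $\eta(D^*)$.

Write $D^*=D_0\cup D_2$ and $D_1=D_0\cap D_2$. Here $D_0(J)$ is the order ideal of members with at most $\beta$ atoms, and $D_2(J)$ is the order ideal of members below some $\sigma_K\in\mathcal C$. As above, $\eta(D_2)\ge\nu(\sigma)/2$. By (1) and (2), it remains to bound $\eta(D_0)$ and $\eta(D_1)$.

For $i\in\{0,1\}$, stratify $D_i$ by chains, in order of length. A chain with largest element $\tau$ contributes at least the $\eta$ of the cone pair of
$$\Delta=\{J:\tau\in D_i(J)\}.$$

Every facet of $\Delta$ omits at most $3\beta$ elements of $E(N)$. Indeed, given $J\in\Delta$, choose outside $J$ a basis of $F_\tau$ and a representative of each atom of $\tau$. This is a spanning set of at most $2\beta$ elements, and it suffices for $i=0$. For $i=1$, the additional condition is that the representatives lie in one component. This can be ensured by adding at most $\beta$ elements outside $J$, each of which merges components.

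Consequently, any collection of fewer than $|E(N)|/(3\beta)$ facets has a common vertex. By the nerve theorem [Bj], the cone pair of $\Delta$ has $\eta\ge|E(N)|/(3\beta)-1$. This gives the required bound. ∎

## 8. Proof of Theorem B

It suffices to show that the part of $\mathcal P$ of rank less than $\rho(k)$ can have nonzero reduced homology in degree $k-1$. Indeed, without their nullity bounds the other two posets retract onto it. By (10), (11) and (∗), imposing those bounds does not change homology in that degree.

**The case $k=1$.** Take $M=U_{2,3}$ and $\Gamma=\{E\}$. The poset consists of three points.

**The case $k=2$.** We use Tutte's configuration of the fourth kind. Let $M=M(K_{2,3})$. Its dual is the cycle matroid of a triangle with doubled edges. Give one edge of each parallel pair a negative sign. The complements of the four positive triangles are hyperplanes of $M$, no two of which meet in corank 2. They are therefore the hyperplanes of a modular cut $\Gamma$.

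The part of $\mathcal P$ of rank at most 3 is the face poset of a regular cell complex with

- 7 vertices, the negative cycles;
- 12 edges, the 2-connected subgraphs with four edges;
- 6 squares, the subgraphs with five edges.

Every edge lies in two squares, so the second homology over $\mathbb F_2$ is nonzero. The Euler characteristic is 1, so the first homology over $\mathbb F_2$ is nonzero too.

**The case $k\ge3$.** Put $m=k-1$. Let $G$ be the simple graph with vertices $x_i,y_i$ for $0\le i\le m$, in which two vertices are adjacent when their indices differ by at most 1. Then $M=M(G)$ is connected of rank $2m+1=\rho(k)$. Put $a=x_0y_0$ and $b=x_my_m$. Let $\Gamma$ consist of the flats containing both $a$ and $b$.

For nonempty $T\subseteq\{a,b\}$, let $P_T$ be the poset of nonempty indecomposable flats avoiding $T$. The complex in question is $P_a\cup P_b$, and $P_a\cap P_b=P_{ab}$.

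Let $Q_T$ be the poset of nonempty flats contained in a hyperplane avoiding $T$. Send $F\in Q_T$ to the complement of the component of $M/F$ containing $T$. This is a closure operator with image $P_T$, so $P_T\simeq Q_T$.

The flats avoiding a fixed element form a geometric semilattice, which is shellable [WW]. Hence $Q_a$ and $Q_b$ are homotopy equivalent to wedges of $(2m-1)$-spheres.

By matroid closure, $Q_{ab}$ is homotopy equivalent to the simplicial complex whose facets are the hyperplanes avoiding $a$ and $b$. These are the complements of the bonds containing $a$ and $b$. Each side of such a bond is connected, so it contains exactly one of $x_i,y_i$ for every $i$.

Such a hyperplane therefore consists of one of the two perfect matchings between each pair of consecutive levels, and all choices occur. The complex is the join of $m$ copies of two disjoint edges. So $P_{ab}\simeq S^{m-1}$.

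Mayer–Vietoris now gives a surjection
$$H_m(P_a\cup P_b)\longrightarrow\widetilde H_{m-1}(P_{ab})\cong\mathbb Z.$$
Thus $H_{k-1}(P_a\cup P_b)\ne0$. ∎
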